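\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GaL}{\Gamma\mathrm L}
\newcommand{\AGaL}{\mathrm A\Gamma\mathrm L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Rank 3 partial linear spaces over affine spaces]{Imprimitive rank $3$ partial linear spaces with an affine action on the blocks}
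\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The proper partial linear spaces with an imprimitive rank $3$ automorphism group are known when the group is semiprimitive. We remove that hypothesis for spaces of prime power order whose group induces an affine group on the blocks of imprimitivity. If the number of blocks differs from their size, and the larger of the two is not $64$, we determine all such spaces. Apart from two small examples they are bundles over an affine space, and we give an explicit normal form for their lines. If the two numbers are equal and odd, we settle the case of a one-dimensional affine group up to finitely many exceptions. One further family appears, built from Albert's twisted fields. In particular, all but finitely many proper partial linear spaces of odd prime power order that are connected and admit a soluble imprimitive rank $3$ group are determined.
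\end{abstract}
\maketitle

\section{Introduction}

In a \emph{partial linear space} $\D$ two distinct points lie on at most one line. All our spaces are finite and have a constant line-size $k$. We call $\D$ \emph{proper} if $k\ge3$ and some two points are not collinear. A group of automorphisms of a proper space has rank $3$ on points exactly when it is transitive both on the ordered collinear pairs and on the ordered non-collinear pairs. Classifying these spaces is the analogue of Kantor's classification \cite{Kantor} of the $2$-transitive linear spaces.

For primitive groups the problem was solved by Devillers \cite{D05,D08} and by Bamberg, Devillers, Fawcett and Praeger \cite{BDFP}, apart from some families of small affine groups. An imprimitive rank $3$ group $G$ has a unique nontrivial block system $\Sigma$, and $G^\Sigma$ is $2$-transitive. Devillers and Hall \cite{DH} treated the case $|\Sigma|=3$. Baykalov, Devillers and Praeger \cite{BDP} found all the spaces for which $G$ is \emph{semiprimitive}, meaning that every normal subgroup is transitive or semiregular. Their method starts from a list of the groups, supplied by \cite{BDPit,DGLPP,HLZ,LYZ}. They regard a general classification as having little hope, because the remaining groups are so varied.

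In this paper we go beyond the semiprimitive case without listing the groups. We work where the Sylow subgroups are largest and the simple groups give least help.

\begin{Hyp}\label{hyp}
$\D$ is a connected proper partial linear space whose point set $\Omega$ has order a power of a prime $p$. The group $G\le\Aut(\D)$ is imprimitive of rank $3$ on $\Omega$, and $G^\Sigma$ is affine. There are $q=p^d$ blocks, each of size $r$.
\end{Hyp}

A disconnected rank $3$ space is a disjoint union of lines or of $2$-transitive linear spaces, so connectedness is no real restriction. Only two spaces satisfy Hypothesis~\ref{hyp} with $G$ semiprimitive \cite[\S1.1]{BDP}. They are $\Delta(2,3)$, which is $\mathrm{AG}(2,3)$ with a point and its lines deleted, and $\mathcal H^*(2,4^2)$, obtained in the same way from the Hermitian unital of order $4$.

The other spaces turn out to be \emph{bundles} (Definition~\ref{d:bundle}). The point set is $V\times W$, where $V$ is a vector space over $F=\FF_k$, and the lines are graphs of functions from affine lines of $V$ to $W$. Two lines over the same line of $V$ differ by a constant plus a member of a fixed group $U$ of additive maps. A bundle is \emph{admissible} if it is preserved, up to a change of coordinates, by the translations of $V$ and by a group that is transitive on the nonzero elements of both $V$ and $W$. Every admissible bundle gives a space satisfying Hypothesis~\ref{hyp}. Three types are listed in Table~\ref{tab}.

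\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $V$ and $W$ & $U$ & Bundle & Definition\\ \hline
I & $F$-spaces & $\Hom_F(V,W)$ & normal form \eqref{e:nf} & \ref{d:I}\\
II & $V\le(E,+)$, $W$ an $E$-space & $v\mapsto vb$ & zero & \ref{d:II}\\
III & $V=W=\FF_q$ & $v\mapsto bv+cb^{p^t}v^{p^j}$ & translation invariant & \ref{d:III}\\ \hline
\end{tabular}
\caption{The three types of bundle. Here $E$ is a field and $b$ runs over $W$.}\label{tab}
\end{table}

Our main results are the following.

\begin{Th}\label{t:A}
Assume Hypothesis~\ref{hyp}, with $r\ne q$ and $\max\{q,r\}\ne64$. Then $\D$ is isomorphic to $\Delta(2,3)$, to $\mathcal H^*(2,4^2)$, or to the space of an admissible bundle of type {\rm I} or {\rm II}.
\end{Th}

\begin{Th}\label{t:B}
Assume Hypothesis~\ref{hyp}, with $G^\Sigma\le\AGaL_1(q)$, $r=q$ odd and $q\ge3^{80}$. Then $\D$ is isomorphic to the space of an admissible bundle of type {\rm I}, {\rm II} or {\rm III}.
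\end{Th}

\begin{Cor}\label{c:sol}
Let $\D$ be a connected proper partial linear space on $v\ge3^{160}$ points, where $v$ is an odd prime power. Suppose that $\D$ admits an imprimitive rank $3$ group $G$ which is soluble, or for which $G^\Sigma$ is one-dimensional affine. Then $\D$ is isomorphic to the space of an admissible bundle in Table~\ref{tab}.
\end{Cor}

\begin{Rem}
Theorem~\ref{t:A} covers every affine $2$-transitive group $G^\Sigma$ and every prime $p$. This includes the one-dimensional groups, which are among those excluded in \cite{BDFP} and which give rise to large families here. For instance, each exponent $w$ satisfying two congruence conditions yields a rank $3$ space with lines
\[
\{(x+\xi y,\ a+\xi b+\xi^2y^w)\mid\xi\in F\};
\]
see Example~\ref{x:power}. We have not seen these spaces in the literature.
\end{Rem}

\begin{Rem}
We do not obtain a classification of all imprimitive rank $3$ spaces. Under Hypothesis~\ref{hyp} we leave finitely many pairs $(q,r)$, and the case $r=q$ when $p=2$ or $G^\Sigma$ is not one-dimensional. Example~\ref{x:gold} gives a further construction for $r=q$ even. The bound $3^{80}$ is not optimised. No computer calculation is used beyond those in the results we cite.
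\end{Rem}

In Section~\ref{s:spaces} we construct the spaces, and in Section~\ref{s:nf} we prove the normal form for type I. In Section~\ref{s:ker} we study the kernel of $G$ on $\Sigma$ and introduce coordinates. Sections~\ref{s:irr} and~\ref{s:bal} determine the lines, and the main theorems are deduced in Section~\ref{s:main}.

\section{Partial linear spaces arising from bundles}\label{s:spaces}

Let $F=\FF_k$ with $k=p^e\ge3$, let $V$ be a nonzero finite $F$-space, and let $W$ be a nontrivial finite elementary abelian $p$-group. A \emph{line of $V$} is an affine $F$-line. We write $\Fun(V,W)$ for the group of all functions and $\Hom(V,W)$ for the additive ones. For $U\le\Hom(V,W)$ put $U(y)=\{u(y)\mid u\in U\}$. The \emph{differences} of a function $f$ are the functions $f(x+v)-f(x)$. The \emph{shear} by $f$ is the permutation $(x,a)\mapsto(x,a+f(x))$ of $V\times W$. The \emph{$p$-degree} of a reduced polynomial is the largest base $p$ digit sum of its exponents. It is at most $2$ exactly when every difference is a constant plus an additive map.

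\subsection{Definition and properties of bundles}

\begin{Def}\label{d:bundle}
Let $U\le\Hom(V,W)$ be such that, for each $y\ne0$, we have $U(y)=W$ and every $u\in U$ with $u(y)=0$ vanishes on $Fy$. For a line $\ell$ of $V$, let $C_\ell$ consist of the restrictions to $\ell$ of the maps $x\mapsto a+u(x)$, where $a\in W$ and $u\in U$.
\begin{itemize}
\item A \emph{$U$-bundle} $\B$ assigns to each $\ell$ a coset $\B_\ell$ of $C_\ell$ in $\Fun(\ell,W)$. The \emph{zero bundle} has $\B_\ell=C_\ell$.
\item The space $\D(\B)$ has point set $V\times W$. Its lines are the graphs of the functions in the cosets $\B_\ell$.
\item Two bundles are \emph{equivalent} if a shear carries one to the other. A bundle is \emph{homogeneous} if it is equivalent to all its translates by elements of $V$.
\item $\B$ is \emph{admissible} if it is homogeneous and there is a group $\Gamma\le\Aut(V,+)\times\Aut(W,+)$ with the following properties. It is transitive on $V\setminus\{0\}$ and on $W\setminus\{0\}$, it preserves $U$ and the set of lines of $V$, and it maps $\B$ to equivalent bundles.
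\end{itemize}
\end{Def}

\begin{Lem}\label{l:conv}
$\D(\B)$ is a connected proper partial linear space with line-size $k$. If $\B$ is admissible, then $\D(\B)$ satisfies Hypothesis~\ref{hyp} for some $G$.
\end{Lem}
\begin{proof}
Evaluation at two distinct points of $\ell$ is a bijection $C_\ell\to W\times W$. So $(x,a)$ and $(x',a')$ lie on exactly one line if $x\ne x'$, and distinct points with $x=x'$ lie on none.

Let $G$ consist of the automorphisms that are products of a shear and an element of $V\rtimes\Gamma$. If $\B$ is admissible, then $G$ is $2$-transitive on the set of blocks $\{x\}\times W$, and a block stabiliser is $2$-transitive on its block. The shears by the maps $a+u(x)$ are transitive on the product of any two blocks. Hence $G$ has rank $3$.
\end{proof}

\subsection{Bundles of type I}
Let $W$ be an $F$-space and $U=\Hom_F(V,W)$, so that $C_\ell$ consists of the affine maps. Put
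\[
\N=\{2\}\cup\{p,p^2,\dots,p^{e-1}\}.
\]
Let $\Q_2$ be the space of quadratic maps $V\to W$, that is, of maps whose coordinates are quadratic forms. For $2\ne n\in\N$ let $\Q_n$ be the space of additive maps with $f(\xi x)=\xi^nf(x)$. In either case $f(x+\xi y)-\xi^nf(y)$ is an affine function of $\xi$ for $f\in\Q_n$.

\begin{Def}\label{d:I}
For each $n\in\N$ choose maps $s_n:V\to W$ and $g_n:V\times V\to W$ such that $g_n$ is additive in its first variable and
\[
s_n(\xi y)=\xi^ns_n(y),\qquad g_n(x,\cdot)\in\Q_n,\qquad g_n(\xi y,y)=0
\]
for all $\xi\in F$ and $x,y\in V$. The corresponding bundle of \emph{type I} has lines
\begin{equation}\label{e:nf}
\Bigl\{\Bigl(x+\xi y,\ a+\xi b+\sum_{n\in\N}\xi^n\bigl(s_n(y)+g_n(x,y)\bigr)\Bigr)\Bigm|\xi\in F\Bigr\},
\end{equation}
where $x,y\in V$, $y\ne0$ and $a,b\in W$.
\end{Def}

The conditions make the coset over $x+Fy$ independent of the choice of $x$ and $y$. Translation by $v$ changes the bundle by the restrictions of $\pm\sum_ng_n(v,\cdot)$, so it is homogeneous. The zero bundle gives the affine space $V\oplus W$ without its lines in the directions of $W$. The next result shows that inequivalent bundles give different spaces, up to semilinear maps.

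\begin{Pro}\label{p:iso}
Let $\dim_FV\ge2$. Every isomorphism between spaces of type {\rm I} on $V\times W$ has the form $(x,a)\mapsto(x^g+v,a^h+f(x))$, where $g$ and $h$ are semilinear with the same field automorphism.
\end{Pro}
\begin{proof}
An isomorphism preserves the blocks and the projections of lines. So it induces a semiaffine map of $V$, with automorphism $\gamma$ say. Parametrise a line of $V$ by $\xi$, and measure second coordinates from a fixed line over it and from the image of that line. The bijections $\alpha_\xi$ induced on $W$ then fix $0$ and satisfy
\[
\alpha_\xi((1-\xi)a+\xi b)=(1-\xi)^\gamma\alpha_0(a)+\xi^\gamma\alpha_1(b).
\]
Hence they are additive, and $\alpha_0(\mu b)=\mu^\gamma\alpha_1(b)$ for all $\mu=\xi/(1-\xi)$ with $\xi\ne0,1$. These $\mu$ generate $(F,+)$. Thus $\alpha_0=\alpha_1$ is semilinear.
\end{proof}

\begin{Ex}\label{x:power}
Let $F\subseteq W=\FF_r\subseteq V=\FF_q$. Choose $w$ with $0<w<q-1$ such that $\theta\mapsto\theta^w$ maps $\FF_q^*$ onto $\FF_r^*$, and put $\Gamma=\{(\theta,\theta^w)\mid\theta\in\FF_q^*\}$. Since $p\nmid|\Gamma|$, averaging shows that a bundle of type I which is admissible for $\Gamma$ can be given by $\Gamma$-invariant $s_n$ and $g_n$. Then $s_n(y)=c_ny^w$, with $c_n=0$ unless $w\equiv n\pmod{k-1}$, and every monomial of $g_n$ has total degree congruent to $w$ modulo $q-1$.

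In particular, if $w\equiv n\pmod{k-1}$ we may take $s_n(y)=y^w$ and all other terms zero. If this bundle is obtained from the zero bundle by shearing by $f$, then the differences of $f$ are affine on every line. So $f$ has $p$-degree at most $2$, and $y^w$ is one of its homogeneous parts. By Proposition~\ref{p:iso}, every $w$ with digit sum at least $3$ therefore gives a space not isomorphic to that of the zero bundle. Examples are $(k,r,q,w)=(3,9,81,50)$ and $(4,4^m,4^m,4^m-2)$ for $m\ge2$.
\end{Ex}

\subsection{Bundles of types II and III}

\begin{Def}\label{d:II}
Let $E$ be a finite field of characteristic $p$ and $W$ an $E$-space. Let $V$ be an additive subgroup of $E$, equipped with some $F$-space structure. Suppose that a subgroup of $\GaL_1(E)$ stabilises $V$, permutes its lines, and is transitive on $V\setminus\{0\}$. The zero bundle for $U=\{v\mapsto vb\mid b\in W\}$ is of \emph{type II}.
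\end{Def}

Such a bundle is admissible: pair each element of the given group with all the semilinear bijections of $W$ that have the same field automorphism. The $F$-structure on $V$ need not come from multiplication in $E$.

\begin{Ex}
Let $\sum a_iX^i$ be a primitive polynomial of degree $d$ over $\FF_p$, let $q=p^d\ge3$, and let $V$ be the set of roots of $\sum a_iX^{p^i}$ in $E=\FF_{p^{q-1}}$. The Frobenius map acts on $V$ as a Singer cycle. This identifies $V$ with $\FF_q$, and $F$ may be any subfield of order at least $3$. For $q=k=4$ and $W=E$ the blocks have size $8$, so the space is not of type I.
\end{Ex}

\begin{Def}\label{d:III}
Let $F\subseteq V=W=\FF_q$, and let $b\circ v=bv+cb^{p^t}v^{p^j}$ be a product without zero divisors, that is, a generalised twisted field \cite{Albert}. Put $U=\{v\mapsto b\circ v\mid b\in W\}$. A $U$-bundle is of \emph{type III} if it equals all its translates. Its lines are then the sets
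\[
\{(x+v,\ a+b\circ v+s(v))\mid v\in Fy\},
\]
where, for each $y\ne0$, the restriction of $s$ to $Fy$ has all its differences in $C_{Fy}$. In particular this restriction has $p$-degree at most $2$.
\end{Def}

For example, let $p$ be odd and $d\ge3$, take $(t,j)=(1,2)$, and let $-c$ be a nonzero element that is not a $(p-1)$th power. The zero bundle is then admissible, with $\Gamma=\{(\theta,\theta^{-p})\}$.

\begin{Ex}\label{x:gold}
Let $p=2$ and $V=W=\FF_q$, where $q=k^m$ with $m\ge3$ odd. Take as lines the graphs, over the lines of $V$, of the functions
\[
a+ux^k+u^kx+cx^{k+1}\qquad(a,u\in\FF_q,\ c\in F).
\]
On $x+Fy$ these are the maps $\xi\mapsto a'+y^{k+1}(\xi b+\xi^2c)$, where $b$ has trace zero over $F$. Since $\FF_q=F\oplus\ker\mathrm{Tr}$, we obtain a proper partial linear space. It has rank $3$ under the translations, the shears by the functions above, and the maps $(\theta,\theta^{k+1})$, because $(k+1,q-1)=1$. The shears here include maps of $2$-degree $2$, which Lemma~\ref{l:noquad} excludes for odd $p$.
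\end{Ex}

\section{A normal form for homogeneous bundles}\label{s:nf}

\begin{Th}\label{t:nf}
Let $W$ be an $F$-space. Every homogeneous $\Hom_F(V,W)$-bundle is equivalent to a bundle of type {\rm I}.
\end{Th}
\begin{proof}
Working coordinatewise, we may take $W=F$. Let $\Aff$ be the space of affine functions on $V$, and let $\mathcal P=\Fun(V,F)/\Aff$. The space $\Q=\bigoplus_n\Q_n$ embeds in the fixed space of $V$ on $\mathcal P$.

As $k\ge3$, a function that is affine on every line is affine. So for each $v$ there is a unique $f_v\in\mathcal P$ whose restrictions give the change in $\B$ under the substitution $x\mapsto x+v$. The map $v\mapsto f_v$ is a cocycle, and passing to an equivalent bundle adds an arbitrary coboundary.

\medskip\noindent
\emph{Claim 1. We may assume that $v\mapsto f_v$ is a homomorphism $V\to\Q$.}

\smallskip
Since $\Fun(V,F)$ is a free module, $H^1(V,\mathcal P)\cong H^2(V,\Aff)$. Let $I$ be the subspace of classes represented by homomorphisms $V\to\Q$. Put $X=\Hom(V,F)$ and $X_0=\Hom_F(V,F)$. The sequence $0\to F\to\Aff\to X_0\to0$ gives an exact sequence
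\[
H^2(V,F)\to H^2(V,\Aff)\to H^2(V,F)\otimes X_0\to H^3(V,F),
\]
in which the last map is, up to sign, the cup product. The ring $H^*(V,F)$ is the symmetric algebra $S(X)$ if $p=2$. If $p$ is odd it is $\Lambda(X)\otimes S(\beta X)$, where $\beta$ is the Bockstein map \cite[Ch.~3]{Evens}.

Extend a basis of $X_0$ to a basis of $X$ and compare monomials. This shows that the kernel of the last map is spanned by the elements $ab\otimes c+ac\otimes b$ with $a\in X$ and $b,c\in X_0$. Up to sign, such an element is the image of the homomorphism $v\mapsto a(v)b(x)c(x)$. Likewise, for $a,a'\in X$, the class coming from $aa'\in H^2(V,F)$ is represented up to sign by $v\mapsto a(v)a'(x)$. This proves the claim if $p=2$. If $p$ is odd, it shows that the class of $f$ is the sum of the class of a homomorphism $g:V\to\Q$ and the image of $\beta a$, for some $a\in X$.

Let $p$ be odd. For a cocycle $f$ put $N_f(y)=\sum_{i=0}^{p-1}f_y(iy)$. This is well defined and depends only on the class of $f$. For a class coming from $H^2(V,F)$ it is, up to sign, the $p$th power map of the corresponding central extension of $V$. So it vanishes on products and equals $\pm a$ on $\beta a$. For our cocycle $N_f=0$, since the sum telescopes on the line $Fy$. If $p\ge5$ then $N_g=0$ as well, and so $a=0$.

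If $p=3$, we obtain $a(y)=\pm g_2(y,y)$, where $g_2(v,\cdot)$ is the $\Q_2$-component of $g_v$. Under $y\mapsto\xi y$, the components of the left side scale by powers $\xi^{3^i}$ and those of the right side by powers $\xi^{3^j+2}$. Comparing them gives $a=l^3$ with $l\in X_0$. The homomorphism $v\mapsto l(v)l(x)^2$ has image zero in $H^2(V,F)\otimes X_0$, and its invariant $N$ is $-l^3$. Hence the image of $\beta a$ lies in $I$. This proves Claim~1.

\medskip
Write $f_v=\sum_ng_n(v,\cdot)$ with $g_n(v,\cdot)\in\Q_n$. Represent $\B_{Fy}$ by $\xi y\mapsto S_y(\xi)=\sum_{m=2}^{k-1}c_m(y)\xi^m$, so that $c_m(\xi y)=\xi^mc_m(y)$. Then $\B_{x+Fy}$ is represented by $S_y(\xi)+\sum_n\xi^ng_n(x,y)$. Taking $x=\mu y$ gives
\begin{equation}\label{e:loc}
S_y(\xi+\mu)-S_y(\xi)\equiv\sum_{n\in\N}\xi^ng_n(\mu y,y)
\end{equation}
modulo affine functions of $\xi$.

\medskip\noindent
\emph{Claim 2. We may assume in addition that $c_m=0$ for $m\notin\N$.}

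\smallskip
The right side of \eqref{e:loc} is additive in $\mu$. By Lucas' theorem, if $c_m\ne0$ and $m\notin\N$, then $m=3$, or $m=p^i+p^j$ with $i\le j$ and $p^j>2$. Write $g_n=\sum_ig_n^{(i)}$, where $g_n^{(i)}$ is $p^i$-semilinear in the first variable.

If $m=3$, the coefficient of $\xi^2\mu$ shows that $c_m(y)$ is a multiple of the cubic form $g_2^{(0)}(y,y)$. Otherwise the coefficient of $\xi^{p^j}\mu^{p^i}$ shows that $c_m(y)$ is a multiple of $g^{(i)}_{p^j}(y,y)$, the diagonal of a bi-additive map. In both cases the coboundary of the function $c_m:V\to F$ is a homomorphism $V\to\Q$. Shearing by $-c_m$ therefore preserves the conclusion of Claim~1, and it removes the term $\xi^m$ from every $S_y$. This proves Claim~2.

\medskip
The left side of \eqref{e:loc} is now affine in $\xi$, so $g_n(\mu y,y)=0$. With $s_n=c_n$ we have \eqref{e:nf}.
\end{proof}

\section{The kernel of the action on blocks}\label{s:ker}

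We begin with two lemmas on groups. A \emph{transitive linear group} is a subgroup of $\GL(X)$, for an $\FF_p$-space $X$, that is transitive on nonzero vectors. We use Zsigmondy's theorem \cite{Zs}: for $a\ge2$, some prime divides $p^a-1$ and no $p^i-1$ with $i<a$, unless $p^a=64$, or $a=2$ and $p+1$ is a power of $2$. Such a prime is called \emph{primitive}. We write $m_\pi$ for the $\pi$-part of an integer $m$.

\begin{Lem}\label{l:normal}
A normal subgroup $N$ of a transitive linear group on $X$ is either irreducible, or lies in a subfield of $\End(X)$ of order at most $|X|^{1/2}$. If $N\ne1$, it fixes no nonzero vector.
\end{Lem}
\begin{proof}
By transitivity, every nonzero vector lies in an irreducible $N$-submodule. So the semisimple module $X$ is homogeneous, say $X=Y\otimes_EE^j$ with $Y$ irreducible and $E=\End_N(Y)$. A tensor of rank two lies in no irreducible submodule. Hence $j=1$ or $\dim_EY=1$.
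\end{proof}

The next lemma is a variant of the one-dimensional case of \cite{Kantor}.

\begin{Lem}\label{l:shadow}
Let $H\le\AGaL_1(q)$ be $2$-transitive, and let $J\le H$ stabilise and act $2$-transitively on a set $S$ of size $k\ge3$. Suppose that $|H_{x,y}:J_{x,y}|=p^j$ for distinct $x,y\in S$, where $p$ is odd or $j=0$. Then $\FF_q$ has a subfield $F$ of order $k$, and $S$ is an affine $F$-line.
\end{Lem}
\begin{proof}
Put $m=|H_{x,y}|$. By Hilbert's Theorem 90, a subgroup of $H$ that meets $\mathrm{AGL}_1(q)$ trivially fixes two points, so its order divides $m$. The group $N=J\cap\mathrm{AGL}_1(q)$ is transitive on $S$, because $J/N$ is cyclic.

Suppose that $N$ contains no nontrivial translation. Then $N$ is cyclic, fixes a unique point $c$, and is regular on $S$. So $k$ is an odd prime. The group $J_x$ has order $(k-1)m/p^j$ and fixes $c$ and $x$. Hence $k-1$ divides $p^j$, which is impossible.

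So the translations in $J$ are transitive on $S$, and we may assume that $S$ is a subspace. For each prime $\pi$ dividing $k-1$ we have $|J_0|_\pi>m_\pi$, so $J_0$ contains a scalar of order $\pi$. By Zsigmondy's theorem these scalars generate a field of order $k$, except possibly when $k=p^2$ and $p+1$ is a power of $2$.

In that case $8m_2$ divides $|J_0|$, so $d$ is even. It suffices to find a scalar of order $4$ in $J_0$. If there is none, then $J_0$ contains a $2$-element $g$ whose field automorphism has order $4m_2$, and $h=g^2$ satisfies $h^{2m_2}=\pm1$. The group of scalars in $H_0$ has order divisible by $(q-1)_2m_2/d_2=(p+1)m_2$, so it contains an element $\theta$ of order $4m_2$. The fixed field of the automorphism of $h$ has even degree, so the norm of $\theta$ to that field is $-1$. Thus $h$ or $h\theta$ generates a group of order $2m_2$ that meets $\mathrm{AGL}_1(q)$ trivially. This is a contradiction.
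\end{proof}

From now on Hypothesis~\ref{hyp} holds. Two points are collinear exactly when they lie in different blocks, and $G$ is transitive on such ordered pairs. For a line $L$, the group $G_L$ is $2$-transitive on $L$ and contains the stabiliser of any two of its points. The \emph{shadow} of $L$ is the set of the $k$ blocks that it meets. Let $K$ be the kernel of $G$ on $\Sigma$. An element of $K$ that fixes two points of a line fixes that line pointwise. Throughout, $\sigma$ and $\tau$ are distinct blocks, $\alpha\in\sigma$ and $\beta\in\tau$.

Every intransitive normal subgroup lies in $K$. So if $K$ is semiregular then $G$ is semiprimitive, and $\D$ is $\Delta(2,3)$ or $\mathcal H^*(2,4^2)$ by \cite[\S1.1]{BDP}. \emph{Until Section~\ref{s:main} we assume that $K_\alpha\ne1$.}

Suppose that $G_\sigma^\sigma$ is almost simple, with socle $S$. Since $q\ge3$ and $K\ne1$, \cite[Theorem 1.1]{DGLPP} gives $S^q\le K$. Then an element of $K$ fixes two points of a line and moves a third, which is impossible. So $G_\sigma^\sigma$ is affine. Let $W_\sigma$ be its translation group, and let $M$ consist of the elements of $K$ that induce translations on all blocks. A minimal normal subgroup of $G$ inside $K$ induces $W_\sigma$ on $\sigma$, and hence so does $M$. The group $G_\sigma$ induces a transitive linear group on $W_\sigma$. Let $K_0$ be the normal subgroup induced by $K$. Thus $K_0=1$ exactly when $K=M$.

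\begin{Lem}\label{l:KM}
If $K\ne M$, then $M$ is transitive on $\sigma\times\tau$, and the $K$-modules $W_\sigma$ are all isomorphic.
\end{Lem}
\begin{proof}
The group $M_\alpha$ induces a $K$-submodule $Y$ of $W_\tau$, and we must show that $Y=W_\tau$. Since $G_{\alpha,\tau}$ is transitive on $\tau$, a normal subgroup of $G_\alpha$ has orbits of equal length on $\tau$.

Suppose that $K_0$ is reducible. By Lemma~\ref{l:normal}, $K/M$ is a $p'$-group. A complement to $M_\alpha$ in $K_\alpha$ fixes a point of $\tau$. So one, and hence every, $K_\alpha$-orbit on $\tau$ is an $M_\alpha$-orbit. Thus $K$ is trivial on $W_\tau/Y$, and $Y=W_\tau$ by Lemma~\ref{l:normal}.

Suppose that $K_0$ is irreducible and $Y=0$. Then $M_\alpha=1$, $M\cong W_\tau$ and $K_\alpha\cong K_0$. A nontrivial $O_{p'}(K_\alpha)$ would fix exactly one point of $\tau$, and $O_p(K_0)=1$. So the socle $S$ of $K_\alpha$ is a product of nonabelian simple groups. By Hering's classification of transitive linear groups \cite[Appendix 1]{Liebeck}, $S$ is simple. It is $\SL_m(s)$, $\mathrm{Sp}_{2m}(s)$ or $G_2(s)'$ on its natural module, with $s$ a power of $p$, or it is $A_6$ or $A_7$ with $r=16$. The orbits of $S$ on $\tau$ have a common length $p^i>1$. Guralnick's list \cite{Gur} of the simple groups with a subgroup of prime power index leaves only $\SL_3(2)$ and $\SL_4(2)$. For these $|H^1(S,M)|\le2$ by \cite{Bell}. But $S$ fixes no point outside $\sigma$, so the $q\ge3$ blocks give pairwise non-conjugate complements to $M$ in $MS$. This contradiction shows that $Y=W_\tau$.

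It follows that all lines meeting $\sigma$ and $\tau$ have the same shadow. If $\rho$ is a third block of it, then the group induced by $M$ on the union of the blocks in the shadow is isomorphic, as a $K$-module, to both $W_\sigma\oplus W_\tau$ and $W_\sigma\oplus W_\rho$. So $W_\tau\cong W_\rho$, and the second assertion follows by $2$-transitivity.
\end{proof}

Let $V$ be the translation group of $G^\Sigma$. We identify $\Sigma$ with $V$ so that $\sigma=0$.

\begin{Pro}\label{p:coord}
We can identify $\Omega$ with $V\times W$, for a group $W\cong W_\sigma$, so that the following hold.
\begin{enumerate}
\item[(a)] Each $g\in G$ acts as $(x,a)\mapsto(x^g,a^g+f_g(x))$, where $a\mapsto a^g$ defines a linear action of $G$ on $W$.
\item[(b)] $M$ is the group of shears by a translation invariant group of functions, also denoted $M$, which contains the constants. Each member of $M$ is constant or injective on each shadow, and $U:=M\cap\Hom(V,W)$ is nonzero.
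\item[(c)] If $K_0$ is trivial or reducible, then $G$ has a normal $p$-subgroup $P$ with $P\cap K=M$ and $P^\Sigma=V$, and $P$ acts trivially on $W$.
\item[(d)] If $K_0\ne1$ is irreducible and $E=\End_K(W)$, then $M=W\otimes_EM_0$ for an $E$-subspace $M_0$ of $\Fun(V,E)$. If $g\in G_\sigma$ induces the automorphism $\gamma(g)$ on $E$, then $M_0$ is invariant under $f\mapsto(f\circ g^{-1})^{\gamma(g)}$.
\item[(e)] If $K\ne M$, the lines are the graphs of the restrictions of members of $M$ to shadows.
\end{enumerate}
\end{Pro}
\begin{proof}
Note that $V$ lies in the derived group of $G^\Sigma$.

Suppose that $K_0$ is trivial or reducible. By Lemmas~\ref{l:normal} and~\ref{l:KM}, $K/M$ is a cyclic $p'$-group, so it is centralised by the preimage of $V$. The Sylow $p$-subgroup $P$ of this preimage is therefore normal in $G$. The nontrivial normal subgroup $W=C_M(P)$ acts faithfully on each block, since $P$ is transitive on $\Sigma$. It acts regularly on $\sigma$, since $G_\sigma$ is irreducible on $W_\sigma$. Choosing one point in each block gives coordinates satisfying (a), (c) and the first sentence of (b).

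Suppose that $K_0\ne1$ is irreducible. Identify all the $W_\tau$ with one $K$-module $W$. Then the submodule $M$ has the form $W\otimes_EM_0$. The maps $W_\tau\to W_{\tau^g}$ induced by an element $g$ differ from one another by scalars from $E$, and they induce a common automorphism $\gamma(g)$ of $E$. These scalars define a projective semilinear monomial action of $G^\Sigma$ on $\Fun(V,E)$ which preserves $M_0$. On $V$ this action is $E$-linear, and it lifts uniquely to a linear action because $p\nmid|E^*|$. After rescaling the identifications, $V$ acts by translations. The monomial map of any $g$ normalises these translations, so its scalars are all equal. This gives (a) and (d). The space $M_0$ contains the constants because $V$ fixes a nonzero vector in it.

We now complete (b). If $f\in M$ takes the value $a$ twice on the shadow of $L$, then the shear by $f-a$ fixes two points of $L$, and hence all of them. Next, $M_\alpha\ne1$, by assumption if $K=M$ and by Lemma~\ref{l:KM} otherwise. So $M/W\ne0$, and $V$ fixes a nonzero element $f+W$ of it. Then $f-f(0)$ is additive.

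Finally let $K\ne M$. The lines with shadow $\ell$ form a coset of $M|_\ell$. Together these cosets define an element of the quotient of $\bigoplus_\ell\Fun(\ell,W)/M|_\ell$ by the image of $\Fun(V,W)$. This element is fixed by $K$. The quotient is an image of a direct sum of copies of the semisimple $K$-module $W$, so it has no nonzero fixed element. A shear therefore gives (e).
\end{proof}

Let $A$ and $B$ be the transitive linear groups induced by $G_\sigma$ on $V$ and $W$. Let $A_1\trianglelefteq A$ be the image of the kernel of $G_\sigma$ on $W$. Then $A/A_1\cong B/K_0$.

\section{The case where a kernel is irreducible}\label{s:irr}

\begin{Lem}\label{l:lin}
Suppose that $U$ is invariant under precomposition with an irreducible normal subgroup $N$ of $A$. Then $\D$ is the space of an admissible bundle of type {\rm I}.
\end{Lem}
\begin{proof}
Let $E_1=\End_N(V)$. The group $U$ is invariant under precomposition with the algebra $R=\FF_p[N]=\End_{E_1}(V)$. So $U(y)$ is the same for all $y\ne0$. It is then $B$-invariant and nonzero, and hence equals $W$. Thus $M$ is transitive on $\sigma\times\tau$, and two blocks lie in a unique shadow.

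Let $F_1$ consist of those $\mu\in E_1$ for which some $J_\mu\in\End(W)$ satisfies $u(\mu x)=J_\mu u(x)$ for all $u\in U$ and $x\in V$. Then $F_1$ is a subfield, $W$ is an $F_1$-space, and the members of $U$ are $F_1$-linear.

Let $v$ lie in the shadow through $0$ and $y$. If $\theta\in R$ kills $y$, then $u\circ\theta$ kills $v$ for every $u\in U$, by Proposition~\ref{p:coord}(b). So $\theta$ kills $v$. It follows that $v=\mu y$ with $\mu\in E_1$. The map $u(y)\mapsto u(\mu y)$ is a well-defined endomorphism of $W$, and replacing $u$ by $u\circ\theta$ for arbitrary $\theta\in R$ shows that $\mu\in F_1$.

So the shadow lies in $F_1y$. As $A$ normalises $F_1$, the stabiliser of $F_1y$ in $G^\Sigma$ induces on it a $2$-transitive subgroup of $\AGaL_1(F_1)$. By Lemma~\ref{l:shadow} with $j=0$, the shadows are the affine lines over a subfield $F$ of $F_1$. The lines of $\D$ over such a line form a coset of the group of affine maps.

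Thus $\D$ comes from a $\Hom_F(V,W)$-bundle. It is homogeneous by Proposition~\ref{p:coord}(c) or (e). The group $\Hom_F(V,W)$ consists of the additive maps that restrict into every $C_\ell$, so $G_\sigma$ preserves it. Hence the bundle is admissible, with $\Gamma$ the image of $G_\sigma$. Now apply Theorem~\ref{t:nf}.
\end{proof}

\begin{Pro}\label{p:irr}
Suppose that $A_1$ is irreducible on $V$, or that $K_0\ne1$ is irreducible on $W$. Then $\D$ is the space of an admissible bundle of type {\rm I} or {\rm II}.
\end{Pro}
\begin{proof}
In the first case Lemma~\ref{l:lin} applies with $N=A_1$. So assume the second, and use Proposition~\ref{p:coord}(d). Let $N$ be the image in $A$ of $\ker\gamma$. Then $A/N$ is cyclic and $U$ is invariant under precomposition with $N$. By Lemmas~\ref{l:lin} and~\ref{l:normal} we may assume that $N$ is cyclic.

Let $C$ be a maximal abelian normal subgroup of $A$ containing $N$. By Lemma~\ref{l:normal} it spans a field $E_1$. It is self-centralising, because $A/C$ is cyclic. So
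\[
q-1\le|A|\le(|E_1|-1)\log_p|E_1|,
\]
which forces $|E_1|=q$. Thus $V=\FF_q$ and $A\le\GaL_1(q)$. By Lemmas~\ref{l:KM} and~\ref{l:shadow}, the shadows are the affine lines over a subfield $F$.

We have $U=W\otimes_E\Phi$, where $\Phi=M_0\cap\Hom(V,E)\ne0$. A member of $\Phi$ that vanishes at $y$ vanishes on $Fy$. Hence
\[
\varphi(\mu y)\varphi'(y)=\varphi(y)\varphi'(\mu y)\qquad(\varphi,\varphi'\in\Phi,\ \mu\in F,\ y\in V).
\]
Over an algebraic closure write $\varphi=\sum_{i<d}\kappa_iy^{p^i}$ and $\varphi'=\sum_{i<d}\kappa'_iy^{p^i}$. The coefficient of $y^{p^i+p^j}$ gives $\kappa_i\kappa_j'=\kappa_j\kappa_i'$ whenever $i\not\equiv j\pmod e$. So either all the indices occurring in $\Phi$ are congruent modulo $e$, or $\dim_E\Phi=1$.

In the first case there is an $F$-structure on $W$ for which $U$ is $F$-linear. By Proposition~\ref{p:coord}(e) we then have the zero bundle of type I, which is admissible as in Lemma~\ref{l:lin}. In the second case let $\Phi=E\varphi$. The kernel of $\varphi$ is $A$-invariant, so $\varphi$ embeds $V$ in $E$. By Proposition~\ref{p:coord}(d), each $g\in G_\sigma$ satisfies $\varphi(x^g)=c_g\varphi(x)^{\gamma(g)}$ for some $c_g\in E^*$. By Proposition~\ref{p:coord}(e), $\D$ is of type II.
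\end{proof}

\section{The one-dimensional case with $r=q$}\label{s:bal}

In this section $r=q\ge3^{80}$ is odd and $A\le\GaL_1(q)$, with $V=\FF=\FF_q$. By Proposition~\ref{p:irr} we may assume that $A_1$ is reducible. Then $d\ge2$, and we may also assume that $K_0$ is reducible. So the group $P$ of Proposition~\ref{p:coord}(c) exists. We write $x_i=x^{p^i}$, with indices modulo $d$.

The number of $K$-orbits on $\sigma\times\tau$ is a power of $p$. It equals the index of $G_{\alpha,\beta}^\Sigma$ in $G_{\sigma,\tau}^\Sigma$. So Lemma~\ref{l:shadow} applies to $J=G_L^\Sigma$, and shows that the shadows are the affine lines over the subfield $F$ of order $k=p^e$. Its proof also shows that $P_L$ is transitive on $L$.

We shall compare base $p$ digits of exponents. Arguments of this kind are familiar from characterisations of twisted field planes by their autotopisms; see \cite{CF}.

\begin{Lem}\label{l:dig}
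Let $D=\sum p^{a_i}-\sum p^{b_i}$, with at most four terms in each sum.
\begin{enumerate}
\item[(a)] If $D$ annihilates a subgroup of index at most $d^2$ in $\FF^*$, then $q-1$ divides $D$. If moreover both sums have the same number of terms, and this number is at most three, then $\{a_i\}=\{b_i\}$ as multisets modulo $d$.
\item[(b)] Suppose that each sum has two terms and $q-1$ divides $D(p^\rho-1)$, where $\rho\mid d$ and $\rho\le d/3$. Then $\{a_i\}=\{b_i\}$ modulo $d$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Multiply by a power of $p$ and reduce exponents modulo $d$, so that they all lie in $[0,7d/8]$. Then $|D|<4q^{7/8}<(q-1)/d^2$, and so $D=0$. With at most three terms, a carry occurs only when $p=3$ and all three terms are equal. In that case it must occur on both sides.

(b) Each residue modulo $q-1$ other than $(q-1)/2$ has a unique expansion with $d$ digits of absolute value less than $p/2$, and multiplication by $p$ rotates the digits. The expansion of $D$ has at most four nonzero digits, and if it has more than two then both signs occur. This is clear unless $p=3$ and a coefficient $\pm2$ appears, and then it follows on writing $2=3-1$. A nonzero expansion with at most four nonzero digits and at least three periods has exactly one nonzero digit in each period, so all its signs agree. Hence $q-1$ divides $D$, and (a) applies.
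\end{proof}

The group $\Gamma=G_\sigma/M$ embeds in $A\times B$.

\begin{Lem}\label{l:T}
We may identify $W$ with $\FF$ so that each element of $\Gamma$ acts on $V$ and $W$ as semilinear maps with the same field automorphism.
\end{Lem}
\begin{proof}
Let $T$ consist of the elements of $\Gamma$ that act on $V$ as scalars and centralise $K_0$. By Lemma~\ref{l:normal}, $T$ is an abelian normal subgroup of index at most $d^2$. It induces a group of order greater than $q^{1/2}$ on $W$, so it is irreducible there. Thus we may take $W=\FF$, with $T$ acting on $V$ and $W$ by characters $\lambda$ and $\nu$, and $B\le\GaL_1(q)$.

Let $g\in\Gamma$ have automorphisms $p^n$ on $V$ and $p^{n'}$ on $W$. For $z\in T$, the element $z^gz^{-p^{n'}}$ acts on $V\times W$ as $(\lambda(z)^{p^n-p^{n'}},1)$. Since $A_1$ is reducible, $\lambda^{(p^n-p^{n'})(p^\rho-1)}=1$ for some proper divisor $\rho$ of $d$. Lemma~\ref{l:dig}(a) gives $n\equiv n'\pmod d$.
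\end{proof}

It follows that $T=\Gamma\cap(\FF^*\times\FF^*)$, and that the indices of $\lambda(T)$ and $\nu(T)$ in $\FF^*$ divide $d$. Since $p\nmid|T|$, we may lift $T$ to $G_\sigma$ and apply a shear so that it acts as $(x,a)\mapsto(\lambda x,\nu a)$.

For $0<m<q$ let $X(m)=\{ux^m\mid u\in\FF\}$. An element of $\Gamma$ acting as $(c_1x_n,c_2a_n)$ acts on $X(m)$ by $u\mapsto c_2c_1^{-m}u_n$. In particular $T$ acts by the character $\nu\lambda^{-m}$. Two such modules have a common composition factor over $\FF_pT$ exactly when their characters are conjugate under $\Aut(\FF)$. Put $\chi_i=\nu\lambda^{-p^i}$.

\begin{Lem}\label{l:noquad}
$M=W\oplus U$.
\end{Lem}
\begin{proof}
We first show that $X(p^i)$ and $X(p^a+p^b)$ have no common composition factor as $\Gamma$-modules. Suppose they have one, so that their characters are conjugate.

If these characters take values in a proper subfield $\FF_{p^\rho}$, then $\lambda^{(p^a+p^b-p^i)(p^\rho-1)}=1$. So $\{a+\rho,b+\rho,i\}=\{a,b,i+\rho\}$, and summing gives $d\mid\rho$, a contradiction. Otherwise both modules are irreducible, and hence isomorphic. Comparing determinants over $\FF_p$ shows that $c_1$ has norm $1$ in $\FF_p$ for every element of $\Gamma$. This is impossible, as $p$ is odd and $\Gamma$ is transitive on $V\setminus\{0\}$.

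Now suppose that $M\ne W\oplus U$. Then $V$ fixes a nonzero element of $M/(W\oplus U)$, so $M$ contains a polynomial of $p$-degree exactly $2$. By what we have just shown, its component $f$ in $\bigoplus X(p^a+p^b)$ also lies in $M$. But $f(y)=f(-y)$, so $f$ is constant on every line $Fy$. Hence $f=0$, a contradiction.
\end{proof}

\begin{Lem}\label{l:U}
After composing the identification $V=\FF$ with a field automorphism, one of the following holds:
\begin{enumerate}
\item[(i)] $U\le\Hom_F(V,W)$;
\item[(ii)] $U=\{x\mapsto u\circ x\mid u\in\FF\}$, where $u\circ x=ux+cu_tx_j$ has no zero divisors, $c\ne0$ and $e\nmid j$.
\end{enumerate}
\end{Lem}
\begin{proof}
We have $\Hom(V,W)=\bigoplus_iX(p^i)$. Call $i$ \emph{small} if $\chi_i$ takes values in a proper subfield. If $i\ne j$ were both small, then $q-1$ would divide $(p^i-p^j)(p^\rho-1)(p^{\rho'}-1)$ for proper divisors $\rho,\rho'$ of $d$, by Lemma~\ref{l:dig}(a). Zsigmondy's theorem rules this out for $d\ge3$. For $d=2$ it would give $p+1\mid(p-1)^2$, which is false as $p$ is large. So at most one index is small.

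Suppose that two distinct indices have conjugate characters. Shifting indices, we may call them $0$ and $j$, with $\chi_j=\chi_0^{p^t}$. Then
\begin{equation}\label{e:R}
\nu^{p^t-1}=\lambda^{p^t-p^j},\qquad\text{equivalently}\qquad\chi_0^{p^t-1}=\lambda^{1-p^j}.
\end{equation}
Since $\lambda(T)$ and $\nu(T)$ generate $\FF$, we have $t\ne0,j$. Also $t\ne d/2$, since otherwise raising \eqref{e:R} to the power $p^t+1$ gives $\{0,t\}=\{j,j+t\}$. A third index $j'$, with exponent $t'$, would give $\{t',j,j'+t\}=\{t,j',j+t'\}$, and $j$ does not occur on the right.

Hence $U$ is a direct sum of \emph{constituents}, namely its nonzero intersections with the homogeneous components for $T$, and each has one of the following forms:
\begin{itemize}
\item $\{ux_i\mid u\in S\}$, where $S\le\FF$ is a subspace over the field generated by $\chi_i(T)$;
\item a \emph{binomial} $\{ux_i+cu_tx_j\mid u\in\FF\}$, where $c\ne0$ and $\chi_j=\chi_i^{p^t}$;
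\item $X(p^i)\oplus X(p^j)$.
\end{itemize}
The kernel of a member of $U$ is an $F$-subspace, by Proposition~\ref{p:coord}(b). So if a constituent involving two indices contains a nonzero map with nonzero kernel, then $i\equiv j\pmod e$.

Suppose that some constituent involves indices that are incongruent modulo $e$. It is then a binomial without zero divisors, and we may take its indices to be $0$ and $j$. Let $f\in U$ and $y\ne0$. On $Fy$ the map $f$ agrees with $x\mapsto u\circ x$ for some $u$ depending on $y$. Let $f^{(n)}$ be the part of $f$ with indices congruent to $n$ modulo $e$. Then $f=f^{(0)}+f^{(j)}$, and eliminating $u$ gives
\[
f^{(j)}(y)\,y_t=c\,f^{(0)}(y)^{p^t}y_j\qquad\text{for all }y.
\]
Since $t\ne j$, comparing monomials shows that $f$ lies in our binomial. So (ii) holds.

We may now assume that the indices of each constituent lie in one class modulo $e$. Suppose that two constituents $U_1,U_2$ have different classes. If $u_1(y)=u_2(y)$ with $u_n\in U_n$, then $u_1$ and $u_2$ agree on $Fy$, so both vanish there. Thus $U_1(y)\cap U_2(y)=0$.

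For a binomial $U_1$, the index of $U_1(y)$ in $W$ is at most $p^{(t,d)}\le q^{1/3}$. For any other constituent without a small index it is $1$. So we may assume that $U_1$ is a binomial with indices $0,j$, and that $U_2$ has a small index $i\not\equiv0\pmod e$, where $\chi_i(T)$ generates $\FF_{p^\rho}$ with $\rho\le d/3$. By \eqref{e:R},
\[
\chi_i^{p^t-1}=\lambda^D,\qquad\text{where }D=p^t+p^i-p^j-p^{i+t}.
\]
So $\lambda^{D(p^\rho-1)}=1$, and Lemma~\ref{l:dig} gives $\{t,i\}=\{j,i+t\}$. This is impossible, since $t\ne j$ and $i\ne0$. Hence all the indices are congruent modulo $e$, and (i) holds.
\end{proof}

In case (i) the group $M$ need not be transitive on $\sigma\times\tau$. The next lemma shows that the space is nevertheless of type I.

\begin{Lem}\label{l:caseI}
In case {\rm(i)}, $\D$ is the space of an admissible bundle of type {\rm I}.
\end{Lem}
\begin{proof}
Fix $\ell=Fy$ and put $W_0=U(y)$. There are $r^2$ lines over $\ell$, and it suffices to show that the difference $\delta$ of any two of them is $F$-affine. We then have a $\Hom_F(V,W)$-bundle, which is admissible by virtue of $P$ and $\Gamma$, and Theorem~\ref{t:nf} applies. If $W_0=W$ there is nothing to prove.

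So let $W_0\ne W$. Then $K=M$ by Lemma~\ref{l:KM}. The cyclic group $G_{\alpha,\tau}/M_\alpha$ acts transitively, by affine maps, on the set of $M_\alpha$-orbits in $\tau$. This set is an affine space of order $|W:W_0|=p^n$, say. A $p$-element of $\mathrm{AGL}_n(p)$ has order $p^n$ only if $p^{n-1}\le n$. So $n=1$.

Let $Z=\{z\in T\mid\lambda(z)\in F\}$. The index of $\lambda(T)$ in $\FF^*$ divides $d$, so $\lambda(Z)$ contains $-1$. If $e\ge2$, then for the same reason it contains an element whose order is a primitive prime divisor of $k-1$, or an element of order $p+1$ if there is no such prime.

The lines over $\ell$ form $p$ orbits under $M$, and $G_\ell$ permutes these transitively. Each is stabilised by $P_\ell$, since $P_L$ is transitive on $L$. Each is also stabilised by $Z$, since $P_\ell Z\trianglelefteq G_\ell$ and $p\nmid|Z|$. Hence $\delta$ is invariant, modulo
\[
M|_\ell=\{\xi y\mapsto a+\xi w\mid a\in W,\ w\in W_0\},
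\]
under the translations of $\ell$ and under $Z$. Invariance under translations gives
\[
\delta(\xi y)=a+b\xi^2+\sum_{i=0}^{e-1}c_i\xi^{p^i}.
\]
On $Z$ the values of $\nu/\lambda$ stabilise the hyperplane $W_0$, so they lie in $\FF_p$. Invariance under $Z$ gives $(\nu/\lambda-1)c_0\in W_0$. It also gives $\nu=\lambda^2$ on $Z$ if $b\ne0$, and $\nu=\lambda^{p^i}$ on $Z$ if $i\ge1$ and $c_i\ne0$.

Suppose that $b\ne0$. Then $\lambda(Z)\subseteq\FF_p$, so $e=1$. Taking $\lambda=-1$ shows that $c_0\in W_0$. So $a+b\xi^2$ is the difference of two lines. Adding a constant to one of them produces distinct lines that meet at $\xi=\pm1$, a contradiction.

Suppose that $c_i\ne0$ for some $i\ge1$. Then $\lambda^{(p^i-1)(p-1)}=1$ on $Z$. This forces $k=9$, and $\nu=\lambda^3$ on an element $z$ for which $\lambda(z)$ has order $4$. We exclude this case in two steps.

First, $\nu=\lambda^w$ on $T$, where $w$ is a sum of at most three powers of $3$. Indeed, the characters of $T$ on $M$ are conjugates of $\nu$ and of the $\chi_i$. Those on $H^1(V,\FF)$ and $H^2(V,\FF)$ are inverses of products of one or two conjugates of $\lambda$. If no such $w$ existed, then $H^n(VT,M)=H^n(V,M)^T=0$ for $n=1,2$. So $M$ would have a complement $H$ in $PT$, unique up to conjugacy, and $G=MN_G(H)$. As $T$ fixes exactly one point of $\sigma$, the group $H$ has exactly one orbit that meets each block once, and $N_G(H)$ preserves it. Then $M$ would be transitive on $\sigma\times\tau$, contrary to $W_0\ne W$.

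Second, $w\equiv3\pmod4$ by the choice of $z$. Also $8\mid q-1$, and all the indices occurring in $U$ are even. For a binomial constituent, Lemma~\ref{l:dig}(a) gives $(w-3^i)3^t\equiv w-3^j\pmod{q-1}$. Reducing modulo $8$ shows that $t$ is even. For a constituent with a small index $i$ and field $\FF_{3^\rho}$, it gives $(w-3^i)(3^\rho-1)\equiv0\pmod{q-1}$, so $\rho$ is even. There are no other constituents, since $W_0\ne W$. Thus $U$ is closed under multiplication by $\FF_9$. Then $W_0$ is an $\FF_9$-subspace of index $3$, which is absurd.

Hence $\delta$ is affine.
\end{proof}

\begin{Lem}\label{l:caseIII}
In case {\rm(ii)}, $\D$ is the space of an admissible bundle of type {\rm III}.
\end{Lem}
\begin{proof}
Here $U(y)=W$, so $\D$ comes from a $U$-bundle, which is admissible by virtue of $P$ and $\Gamma$. It suffices to show that $P$ splits over $M$. For then we may choose coordinates along an orbit of a complement, and the bundle becomes translation invariant.

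Identify $M/W$ with $U$, and $U$ with $\FF$. The group $W$ is central in $P$, and $U$ is central in $P/W$. With a suitable sign convention, the commutator of $u\in U$ with a lift of $v\in V$ is $u\circ v$. The $p$th power of a lift of $v\ne0$ commutes with that lift. So it lies in $W$, because $\circ$ has no zero divisors.

\medskip\noindent
\emph{Claim. $P/W$ is elementary abelian.}

\smallskip
Commutators in $P/W$ define an alternating, bi-additive, $T$-equivariant map $h:V\times V\to U$. Suppose that $h\ne0$. By Lemma~\ref{l:dig}(a),
\[
h(v,w)=\gamma(v_aw_b-v_bw_a),\qquad\text{where }\chi_0=\lambda^{p^a+p^b}\text{ and }a\ne b.
\]
Now \eqref{e:R} gives $\{a+t,b+t,j\}=\{a,b,0\}$. Interchanging $a$ and $b$ if necessary, we find $b=-t$ and $a=j=-2t$. By the Hall--Witt identity, the cyclic sum of $h(v,w)\circ x$ vanishes. This sum is $\gamma\circ1$ times the determinant with columns $v,w,x$ and with rows given by the distinct indices $a,b,0$. The determinant is a nonzero function, so $\gamma=0$. This proves the Claim.

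\medskip
Choose a $T$-invariant complement to $U$ in $P/W$, and let $P_1$ be its preimage. Commutators in $P_1$ define a $T$-equivariant alternating map $\kappa:V\times V\to W$. Replacing the complement by the graph of an additive map $u:V\to U$ changes $\kappa$ by
\[
u(v)\circ w-u(w)\circ v.
\]
Suppose that $\kappa\ne0$. Then $\nu=\lambda^{p^a+p^b}$ for some $a\ne b$, and \eqref{e:R} gives $\{a+t,b+t,j\}=\{t,a,b\}$. So $\{a,b\}=\{0,j\}$, $t=-j$ and $\kappa(v,w)=\gamma(v_jw-vw_j)$.

Let $L$ be a line over $F\subseteq V$. Only the zero function in $M$ vanishes on $F$, so $P_L\cong(F,+)$ is abelian. Hence there is an additive map $u:F\to U$ such that
\[
\kappa(v,w)+u(v)\circ w-u(w)\circ v=0\qquad(v,w\in F).
\]
Let $\delta$ be the coefficient of $v_j$ in $u$, with indices now taken modulo $e$. Since $e\nmid j$, the coefficient of $v_jw$ gives $\gamma+\delta-c\delta_t=0$. The map $v\mapsto\delta v_j$ from $V$ to $U$ is $T$-equivariant, as $\chi_0=\lambda^{p^j}$. It changes $\kappa$ by $(\delta-c\delta_t)(v_jw-vw_j)=-\kappa(v,w)$. So in all cases we may take $P_1$ abelian and $T$-invariant.

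The $p$th power map of $P_1$ now induces a $T$-equivariant homomorphism $V\to W$. If it were nonzero, then $\nu=\lambda^{p^a}$ for some $a$, and \eqref{e:R} would give $\{a+t,j\}=\{t,a\}$. This is impossible, since $j\ne0,t$. So $P_1$ is elementary abelian, and a complement to $W$ in $P_1$ is a complement to $M$ in $P$.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:A}]
If $K$ is semiregular we obtain the two semiprimitive examples. So assume that $K_\alpha\ne1$, and recall that $A/A_1\cong B/K_0$.

Let $r>q$. A primitive prime divisor of $r-1$ divides $|B|$ but not $|A|$. So if there is one, it divides $|K_0|$, and $K_0$ is nontrivial and irreducible. If there is none, then $r=p^2$ and $q=p$, since $r\ne64$. In that case a reducible $K_0$ would lie in $\FF_p^*$, by Lemma~\ref{l:normal}. Then $B/K_0$, of order at most $p-1$, would be transitive on the $p+1$ one-dimensional subspaces of $W$. So again $K_0$ is nontrivial and irreducible.

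If $r<q$, the same argument with $V$ and $W$ interchanged shows that $A_1$ is irreducible. In both cases Proposition~\ref{p:irr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The two semiprimitive examples have $r\ne q$, so $K_\alpha\ne1$. If the hypothesis of Proposition~\ref{p:irr} holds, we are done. Otherwise Section~\ref{s:bal} applies, and the result follows from Lemmas~\ref{l:U}, \ref{l:caseI} and~\ref{l:caseIII}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sol}]
A soluble $2$-transitive group is affine, so Hypothesis~\ref{hyp} holds. If $r\ne q$, apply Theorem~\ref{t:A}. If $r=q$, then $q\ge3^{80}$. By Huppert's theorem \cite{Hup}, a soluble $2$-transitive group of degree $q>23^2$ lies in $\AGaL_1(q)$. So Theorem~\ref{t:B} applies.
\end{proof}

\end{document}
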